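\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{ques}[equation]{Question}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ul}[1]{\underline{#1}}

\title{Forcing Quasirandomness in a Regular Tournament:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A tournament $H$ \emph{forces quasirandomness in regular tournaments} if a nearly regular sequence of tournaments must be quasirandom whenever its $H$-density tends to that of a random tournament. Noel, Ranganathan and Simbaqueba determined which tournaments on at most five vertices have this property, using flag algebra certificates and a computer search. We give a short proof of their theorem that is carried out entirely by hand. In a regular tournament limit, the densities of all these tournaments are affine functions of the same four parameters. The positive cases all follow from one Cauchy--Schwarz type lemma about these parameters, and the negative cases follow from two examples.
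\end{abstract}

\section{Introduction}

A large combinatorial object is called quasirandom when its statistics resemble those of a random object of the same type. A central discovery of Thomason~\cite{Thomason87} and of Chung, Graham and Wilson~\cite{CGW89} is that, for graphs, a few such statistics control all of the others. Chung and Graham~\cite{CG91} developed the corresponding theory for tournaments, which are the subject of this paper.

For tournaments $H$ and $T$, the \emph{homomorphism density} $t(H,T)$ is the proportion of maps $V(H)\to V(T)$ that send every arc to an arc. We write $v(H)$ for the number of vertices of $H$ and $d^+(v)$ for the out-degree of a vertex $v$. Let $(T_n)_{n\in\mathbb{N}}$ be a sequence of tournaments with $v(T_n)\to\infty$. It is \emph{quasirandom} if $t(F,T_n)\to 2^{-\binom{v(F)}{2}}$ for every tournament $F$. It is \emph{nearly regular} if, for every $\varepsilon>0$, the proportion of vertices $v$ of $T_n$ with $|d^+(v)/v(T_n)-1/2|>\varepsilon$ tends to zero.

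\begin{defn}
A tournament $H$ \emph{forces quasirandomness} if the condition $t(H,T_n)\to 2^{-\binom{v(H)}{2}}$ implies that $(T_n)_{n\in\mathbb{N}}$ is quasirandom. It \emph{forces quasirandomness in regular tournaments} if this implication holds for all nearly regular sequences.
\end{defn}

We number the twenty tournaments on at most five vertices as in~\cite{NRS}. Let $TT_n$ be the transitive tournament on $n$ vertices, let $\bullet=TT_1$, and let $C_3$ be the cyclic triangle. We write $X\Rightarrow Y$ for disjoint copies of $X$ and $Y$ with all arcs directed from $X$ to $Y$. Similarly, $\Delta(X,Y,Z)$ has all arcs directed from $X$ to $Y$, from $Y$ to $Z$ and from $Z$ to $X$. With $C_4=\Delta(TT_2,\bullet,\bullet)$, the list begins
\[
\begin{array}{llll}
H_0=\bullet, & H_1=TT_2, & H_2=TT_3, & H_3=C_3,\\
H_4=TT_4, & H_5=C_3\Rightarrow\bullet, & H_6=C_4, & H_7=\bullet\Rightarrow C_3,\\
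H_8=TT_5, & H_9=C_3\Rightarrow TT_2, & H_{10}=C_4\Rightarrow\bullet, & H_{11}=\bullet\Rightarrow C_3\Rightarrow\bullet,\\
H_{12}=\Delta(C_3,\bullet,\bullet), & H_{13}=\Delta(TT_2,TT_2,\bullet), & H_{14}=\Delta(TT_3,\bullet,\bullet), & H_{15}=\bullet\Rightarrow C_4,\\
H_{16}=TT_2\Rightarrow C_3. & & &
\end{array}
\]
The last three have vertex set $\{1,\dots,5\}$. In $H_{17}$ the arcs are $12,23,34,45$ and all $ji$ with $j\geq i+2$. Reversing the arc $42$ of $H_{17}$ gives $H_{18}$. In $H_{19}$, each $i$ sends arcs to $i+1$ and $i+2$ modulo $5$.

The tournaments that force quasirandomness are $H_{17}$ and $TT_n$ for $n\geq4$; this is the outcome of~\cite{Lovasz79,CR17,CPS19,BLSS21,Hancock23}. Noel, Ranganathan and Simbaqueba introduced the regular variant and proved the following classification. Our purpose is to give a simpler proof of it.

\begin{thm}[Noel, Ranganathan and Simbaqueba~\cite{NRS}]
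\label{th:main}
Among the tournaments on at most five vertices,
\begin{enumerate}[(i)]
\item\label{it:no} $H_0,H_1,H_2,H_3,H_9,H_{12},H_{16},H_{18}$ and $H_{19}$ do not force quasirandomness in regular tournaments, and
\item\label{it:yes} $H_4,H_5,H_6,H_7,H_8,H_{10},H_{11},H_{13},H_{14},H_{15}$ and $H_{17}$ do.
\end{enumerate}
\end{thm}

The proof in~\cite{NRS} uses four certificates in Razborov's flag algebra method~\cite{Razborov07}, built from $8\times8$ positive semidefinite matrices and $36$ matrices of computed coefficients. It also relies on the flag algebra theorem of Coregliano, Parente and Sato~\cite{CPS19} for $H_{17}$, on~\cite{Lovasz79,CGKN20} for the transitive and four-vertex cases, and on a computer calculation for $H_{18}$. More recently, Kr\'al', Krnc, Ku\v{c}er\'ak, Lidick\'y and Volec~\cite{KKKLV} used the inequalities of Jensen and H\"older to show that every $\Delta(TT_a,TT_b,TT_c)$ with $a+b+c\geq4$ forces quasirandomness in regular tournaments. This gives a computer-free treatment of $H_6$, $H_{13}$ and $H_{14}$. It does not apply to $H_{10},H_{11},H_{15}$ or $H_{17}$, whose densities are maximized by random tournaments in the regular setting. For these four, we know of no earlier proof that avoids flag algebra certificates.

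The proof below treats all twenty tournaments together, and the only result it quotes is the standard correspondence between tournament sequences and their limits. We impose regularity at the outset and expand each density around the constant limit $1/2$. Only four non-constant terms survive, indexed by the $4$-cycle, $K_{2,3}$, the house and the wheel. A few elementary inequalities between these terms then settle every positive case.

The tools themselves are known. Expansions of this kind, and the cancellation caused by odd automorphisms, appear in the work of Zhao and Zhou~\cite{ZZ20} and of Grzesik, I\v{l}kovi\v{c}, Kielak and Kr\'al'~\cite{GIKK23}. The signed count of $4$-cycles as a test for quasirandomness goes back to~\cite{CG91}. Weighting a square by a cyclic triangle, as we do in Section~\ref{sec:positive}, is a flag algebra step that is also used in~\cite{NRS}. Our two examples come from~\cite{NRS} as well. What we add is the reduction to four parameters, the inequalities between them, and a verification by hand of the example for $H_{18}$.

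Section~\ref{sec:prelims} recalls tournament limits and introduces the four parameters. Section~\ref{sec:reductions} expresses every density in terms of them. Parts~\ref{it:no} and~\ref{it:yes} of Theorem~\ref{th:main} are proved in Sections~\ref{sec:negative} and~\ref{sec:positive}, and Section~\ref{sec:concl} ends with a question.

\section{Preliminaries}
\label{sec:prelims}

A \emph{tournamenton} is a measurable function $W:[0,1]^2\to[0,1]$ with $W(x,y)+W(y,x)=1$. It is \emph{regular} if $\int W(x,y)\,dy=1/2$ for almost every $x$. Throughout, $\E$ denotes expectation over independent uniform points $x_i\in[0,1]$, and we abbreviate $W(x_i,x_j)$ to $W_{ij}$, and likewise for other functions of two variables. For a digraph $D$ with arc set $A(D)$ and a bounded measurable function $F$ on $[0,1]^2$, put
\[t(D,F)=\E\prod_{ij\in A(D)}F_{ij}.\]
A sequence $(T_n)_{n\in\mathbb{N}}$ with $v(T_n)\to\infty$ \emph{converges} to $W$ if $t(H,T_n)\to t(H,W)$ for every tournament $H$. We use the following tournament version of the theorem of Lov\'asz and Szegedy~\cite{LS06}; see~\cite{DJ08,Thornblad18} and~\cite[Section~2]{GIKK23}.

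\begin{prop}
\label{prop:limits}
Every sequence of tournaments with orders tending to infinity has a subsequence that converges to a tournamenton, and every tournamenton is the limit of such a sequence.
\end{prop}

\begin{lem}
\label{lem:regular}
A sequence converging to $W$ is nearly regular if and only if $W$ is regular.
\end{lem}

\begin{proof}
In a tournament $T$ on $m$ vertices, $\sum_v d^+(v)^2$ equals $\binom m2$ plus twice the number of transitive triples. So the average of $(d^+(v)/m-1/2)^2$ is $2t(TT_3,T)-1/4+O(1/m)$. Along the sequence, this average therefore tends to
\[2t(TT_3,W)-\tfrac14=\E[W_{12}W_{13}]-\tfrac14=\int\Big(\int W(x,y)\,dy-\tfrac12\Big)^2dx,\]
where the first equality uses $W_{23}+W_{32}=1$. The sequence is nearly regular exactly when this limit is zero.
\end{proof}

Now let $W$ be a regular tournamenton and put $U=2W-1$. Then $U$ is antisymmetric, $|U|\leq1$, and $\int U(x,y)\,dy=0$ for almost every $x$. Define the symmetric functions
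\[K(x,y)=\int U(x,z)U(y,z)\,dz,\qquad L=L(x_1,x_2,x_3)=\int U(x_1,z)U(x_2,z)U(x_3,z)\,dz.\]
The four \emph{parameters} of $W$ are
\begin{equation}
\label{eq:parameters}
\begin{aligned}
q&=\E[U_{13}U_{32}U_{24}U_{41}]&&=\E[K_{12}^2],\\
k&=\E[U_{13}U_{23}\,U_{14}U_{24}\,U_{15}U_{25}]&&=\E[K_{12}^3]=\E[L^2],\\
h&=\E[U_{12}U_{23}\,U_{14}U_{24}\,U_{15}U_{35}]&&=\E[U_{12}U_{23}K_{12}K_{13}],\\
w&=\E[U_{12}U_{13}U_{14}U_{15}\,U_{24}U_{43}U_{35}U_{52}]&&=\E[U_{12}U_{13}L^2].
\end{aligned}
\end{equation}
They are the densities in $U$ of orientations of, respectively, the $4$-cycle, $K_{2,3}$, the \emph{house} (a $5$-cycle with a chord) and the \emph{wheel} (a $4$-cycle with a hub joined to all of its vertices).

\begin{lem}
\label{lem:q}
We have $q\geq0$, and if $q=0$ then $W=1/2$ almost everywhere.
\end{lem}

\begin{proof}
Clearly $q=\E[K_{12}^2]\geq0$. If $q=0$, then $\int(\int_S U(x,z)\,dx)^2dz=\int_{S\times S}K=0$ for every measurable set $S$. So $U$ has integral zero on every measurable rectangle, and $U=0$ almost everywhere.
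\end{proof}

Given a tournament $T$, split $[0,1]$ into equal intervals $I_v$ for $v\in V(T)$. Let $W_T$ be the tournamenton that equals $1$ on $I_u\times I_v$ for each arc $uv$, and $1/2$ on each $I_v\times I_v$. It is regular when all out-degrees of $T$ are equal, and $t(H,W_T)\geq t(H,T)$ for every $H$.

\begin{lem}
\label{lem:C3}
The parameters of $W_{C_3}$ are $(q,k,h,w)=\frac1{81}(18,6,6,2)$.
\end{lem}

\begin{proof}
Here $K_{12}$ is $2/3$ if $x_1$ and $x_2$ lie in the same interval and $-1/3$ otherwise, which gives $q=2/9$ and $k=2/27$. Since $U_{12}K_{12}=-U_{12}/3$, we get $h=-\frac13\E[U_{12}U_{23}K_{13}]=q/3$. The product defining $w$ vanishes unless the rim alternates between the two intervals not containing the hub. This has probability $2/81$, and the product is then $1$.
\end{proof}

\section{Basic Reductions}
\label{sec:reductions}

In this section $W$ is a regular tournamenton and $U=2W-1$. We first show that no further parameters are needed.

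\begin{lem}
\label{lem:four}
Let $D$ be an orientation of a non-empty graph $G$ with at most five vertices, none of them isolated. If $t(D,U)\neq0$, then $G$ is the $4$-cycle, $K_{2,3}$, the house or the wheel.
\end{lem}

\begin{proof}
Reversing an arc changes the sign of $t(D,U)$, so whether it vanishes depends only on $G$. It vanishes if $G$ has a vertex of degree one, by regularity. It also vanishes if an automorphism of $G$ reverses an odd number of arcs of some orientation, since renaming the variables then negates the integral. In particular, $G$ has no two adjacent vertices with the same other neighbours: exchanging them reverses exactly one arc of a suitable orientation. On at most four vertices, these conditions leave only the $4$-cycle.

Suppose that $G$ has five vertices. Its complement has maximum degree at most two and has no two non-adjacent vertices with the same neighbourhood. So the complement is a disjoint union of paths and cycles with at most one isolated vertex, and none of its components is a $3$-vertex path or a $4$-cycle. Writing $P_n$ for the $n$-vertex path, the possible complements are
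\[K_3\cup K_2,\qquad P_5,\qquad K_2\cup K_2\cup K_1,\qquad \text{the $5$-cycle},\qquad P_4\cup K_1.\]
In the first three cases $G$ is $K_{2,3}$, the house and the wheel. In the last two, $G$ is the $5$-cycle or a $P_4$ with a dominating vertex. These have reflections reversing five and three arcs of suitable orientations, and so are excluded.
\end{proof}

\begin{prop}
\label{prop:expansion}
For each tournament $H$ on at most five vertices there are integers $a,b,c,d$ such that every regular tournamenton $W$ satisfies
\begin{equation}
\label{eq:expansion}
2^{\binom{v(H)}2}\,t(H,W)=1+aq+bk+ch+dw.
\end{equation}
If $v(H)\leq3$, then all four are zero. If $v(H)=4$, then $b=c=d=0$, with $a=1$ for $H_4,H_6$ and $a=-3$ for $H_5,H_7$. For $v(H)=5$ they are given in Table~\ref{tab:coeffs}.
\end{prop}

\begin{table}[htbp]
\[
\begin{array}{l|c|l|rrrr}
H & \text{out-degrees} & N & a & b & c & d\\ \hline
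H_8    & 4,3,2,1,0           & 1+16+64+64+16 & 5  & 2   & -4  & 1\\
H_9    & 3,3,3,\ul1,\ul0     & 1+64+16       & -3 & -2  & 12  & -3\\
H_{10} & 3,\ul3,\ul2,2,0     & 1+16          & -3 & 2   & -4  & 1\\
H_{11} & \ul4,2,2,2,\ul0     & 1+16+16       & -3 & -10 & 12  & -3\\
H_{12} & \ul3,2,2,2,\ul1     & 1+128         & -3 & 2   & 12  & 9\\
H_{13} & 3,2,2,2,1           & 1+256         & 5  & 2   & 12  & 1\\
H_{14} & 3,3,2,1,1           & 1+128         & 5  & -2  & -4  & -3\\
H_{15} & 4,2,\ul2,\ul1,1     & 1+16          & -3 & 2   & -4  & 1\\
H_{16} & \ul4,\ul3,1,1,1     & 1+16+64       & -3 & -2  & 12  & -3\\
H_{17} & 3,\ul3,2,\ul1,1     & 1             & -3 & -2  & -4  & 5\\
H_{18} & 3,\ul2,\ul2,2,1     & 1             & -3 & 2   & -4  & -7\\
H_{19} & 2,2,2,2,2           & 1             & 5  & -10 & -20 & 5
\end{array}
\]
\caption{The coefficients in~\eqref{eq:expansion}. An out-degree is underlined if deleting that vertex leaves $H_5$ or $H_7$, and $N=81\cdot2^{10}\,t(H,W_{C_3})$. The last four columns are obtained from the preceding two by~\eqref{eq:abd} and~\eqref{eq:c}.}
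\label{tab:coeffs}
\end{table}

\begin{proof}
Let $\sigma_{uv}=1$ if $uv$ is an arc of $H$ and $\sigma_{uv}=-1$ if $vu$ is. The left side of~\eqref{eq:expansion} is
\[\E\prod_{\{u,v\}\subseteq V(H)}(1+\sigma_{uv}U_{uv}).\]
Expand the product as a sum over graphs on $V(H)$. The graph with no edges contributes $1$, and by Lemma~\ref{lem:four} the only other contributions come from copies of the four graphs. Orient such a copy as in~\eqref{eq:parameters}. It contributes the corresponding parameter times its \emph{sign}, the product of $\sigma_{uv}$ over its arcs $uv$. This proves~\eqref{eq:expansion}, with $a,b,c,d$ the sums of the signs of the four kinds of copies. In particular, the case $v(H)\leq3$ is done.

Let $v(H)=4$. The sign of a $4$-cycle is the product of $\sigma$ around it. In $TT_4$, with its natural labelling, the cycles $1234$, $1243$ and $1324$ have signs $-1,1,1$. Reversing the arc $14$ gives $C_4$, with signs $1,1,-1$. In $H_5$ and $H_7$, each $4$-cycle consists of a directed path in the triangle and two arcs at the sink or source, so it has sign $-1$. This gives the stated values of $a$.

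Let $v(H)=5$. For each vertex $v$, let $s_v\in\{1,-3\}$ be the value of $a$ for $H-v$, and let
\[\varepsilon_v=\prod_{u\neq v}\sigma_{vu}=(-1)^{d^+(v)}.\]
The copy of $K_{2,3}$ with smaller side $\{u,v\}$ has sign $\prod_{z\neq u,v}\sigma_{uz}\sigma_{vz}=-\varepsilon_u\varepsilon_v$. A wheel with hub $v$ has sign $\varepsilon_v$ times the sign of its rim. Hence
\begin{equation}
\label{eq:abd}
a=\sum_v s_v,\qquad b=-\sum_{\{u,v\}}\varepsilon_u\varepsilon_v=\frac12\bigg(5-\Big(\sum_v\varepsilon_v\Big)^2\bigg),\qquad d=\sum_v\varepsilon_vs_v.
\end{equation}
To find $c$, we evaluate~\eqref{eq:expansion} at $W_{C_3}$. By Lemma~\ref{lem:C3}, the number $N=81\cdot2^{10}\,t(H,W_{C_3})$ satisfies
\begin{equation}
\label{eq:c}
N=81+18a+6b+6c+2d.
\end{equation}
On the other hand, $N$ can be counted directly. Consider the maps $\varphi:V(H)\to\mathbb{Z}_3$ with $\varphi(v)-\varphi(u)\in\{0,1\}$ for every arc $uv$. Such a map contributes $3^{-5}2^{m-10}$ to $t(H,W_{C_3})$, where $m$ is the number of arcs between different classes. So $N$ is the sum of $2^m$ over these maps, taken up to rotation of $\mathbb{Z}_3$. There are three kinds.
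\begin{itemize}
\item The constant map contributes $1$.
\item Each decomposition $H=X\Rightarrow Y$ contributes $2^{v(X)v(Y)}$, which is $16$ or $64$. There is one for each pair of consecutive strong components of $H$.
\item A decomposition $H=\Delta(X,Y,Z)$ exists only for $H_{12}$, $H_{13}$ and $H_{14}$, and contributes $128$, $256$ and $128$, respectively. It is unique up to rotation. Indeed, in $H_{12}$ and $H_{14}$ the singleton classes are the ends of the only arc lying in three cyclic triangles, and in $H_{13}$ the singleton class is the only vertex lying in four.
\end{itemize}
This gives the column $N$ of the table. The column of out-degrees is read from the definitions of the tournaments, and~\eqref{eq:abd} and~\eqref{eq:c} give the rest.

For example, the vertices $1,\dots,5$ of $H_{17}$ have out-degrees $1,1,2,3,3$, and deleting them leaves $C_4,H_5,TT_4,H_7,C_4$. Thus $\varepsilon=(-1,-1,1,-1,-1)$ and $s=(1,-3,1,-3,1)$, so $a=-3$, $b=-2$ and $d=5$. Then $N=1$ gives $c=-4$.
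\end{proof}

We can now restate the forcing property in terms of $q$.

\begin{prop}
\label{prop:criterion}
A tournament $H$ forces quasirandomness in regular tournaments if and only if there is no regular tournamenton $W$ with $q>0$ and $t(H,W)=2^{-\binom{v(H)}2}$.
\end{prop}

\begin{proof}
Suppose that such a $W$ exists, and take a sequence converging to it. This sequence is nearly regular by Lemma~\ref{lem:regular}, and its $H$-density has the required limit. It is not quasirandom, because $t(TT_4,W)=(1+q)/64$ by Proposition~\ref{prop:expansion}.

Conversely, suppose that a nearly regular sequence satisfies $t(H,T_n)\to2^{-\binom{v(H)}2}$ but is not quasirandom. By Proposition~\ref{prop:limits}, some subsequence converges to a tournamenton $W$ with $t(F,W)\neq2^{-\binom{v(F)}2}$ for some tournament $F$. Then $W$ is regular by Lemma~\ref{lem:regular}, it has the required $H$-density, and $q>0$ by Lemma~\ref{lem:q}.
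\end{proof}

\section{Negative Results}
\label{sec:negative}

Close to the constant tournamenton, the term $aq$ dominates the other non-constant terms in~\eqref{eq:expansion}. A single example that deviates in the opposite direction therefore rules out forcing.

\begin{lem}
\label{lem:IVT}
Let $H$ have five vertices, and let $a$ be its coefficient in Table~\ref{tab:coeffs}. If some regular tournamenton $W$ with $q>0$ satisfies $a\cdot(2^{10}\,t(H,W)-1)\leq0$, then $H$ does not force quasirandomness in regular tournaments.
\end{lem}

\begin{proof}
For $0<\theta\leq1$, the tournamenton $W_\theta=(1+\theta U)/2$ is regular and has parameters $(\theta^4q,\theta^6k,\theta^6h,\theta^8w)$. Hence
\[\theta^{-4}\big(2^{10}\,t(H,W_\theta)-1\big)=aq+(bk+ch)\theta^2+dw\,\theta^4.\]
The polynomial on the right equals $aq\neq0$ at $\theta=0$, and at $\theta=1$ it is zero or has the opposite sign. So it has a root $\theta\in(0,1]$, and Proposition~\ref{prop:criterion} applies to $W_\theta$.
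\end{proof}

We apply this to $W_{C_3}$ and to the Paley tournament on seven vertices. Both examples appear in~\cite{NRS}, where the first is credited for $H_9$ to Lidick\'y, Kr\'al', Pfender and Volec, and the second is found by computer and given by its adjacency matrix.

\begin{proof}[Proof of Theorem~\ref{th:main}~\ref{it:no}]
If $v(H)\leq3$, then $t(H,W_{C_3})=2^{-\binom{v(H)}2}$ by Proposition~\ref{prop:expansion}, and we are done by Proposition~\ref{prop:criterion}.

For five vertices, $2^{10}\,t(H,W_{C_3})-1=(N-81)/81$. By Table~\ref{tab:coeffs}, the pair $(a,N)$ is $(-3,81)$ for $H_9$ and $H_{16}$, it is $(-3,129)$ for $H_{12}$, and it is $(5,1)$ for $H_{19}$. Lemma~\ref{lem:IVT} applies in each case.

Finally, consider $H_{18}$, for which $a=-3$. Let $P$ be the tournament on $\mathbb{Z}_7$ with an arc $xy$ whenever $y-x\in\{1,2,4\}$. The map sending $1,2,3,4,5$ to $4,1,2,3,0$ embeds $H_{18}$ in $P$: the arcs $12,23,34,45,24,31,41,51,52,53$ receive the differences $4,1,1,4,2,2,1,4,1,2$. Composing it with the automorphisms $x\mapsto\alpha x+\beta$, where $\alpha\in\{1,2,4\}$ and $\beta\in\mathbb{Z}_7$, gives $21$ distinct embeddings. So
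\[t(H_{18},W_P)\geq\frac{21}{7^5}=\frac3{2401}>\frac1{1024}.\]
The tournamenton $W_P$ is regular and has $q>0$ by Lemma~\ref{lem:q}, so Lemma~\ref{lem:IVT} applies.
\end{proof}

\section{Positive Results}
\label{sec:positive}

We prove a quantitative form of the second half of the classification.

\begin{thm}
\label{th:quant}
If $H$ is one of the tournaments in Theorem~\ref{th:main}~\ref{it:yes}, then every regular tournamenton $W$ satisfies
\[\Big|2^{\binom{v(H)}2}\,t(H,W)-1\Big|\geq\frac37\,q.\]
\end{thm}

By Proposition~\ref{prop:criterion}, this implies Theorem~\ref{th:main}~\ref{it:yes}. All eleven cases rest on the next lemma.

\begin{lem}
\label{lem:ineq}
The parameters of a regular tournamenton satisfy
\[\text{\rm(a)}\ \ 0\leq k\leq q\ \text{ and }\ {-k}\leq w\leq\frac k3,\qquad
\text{\rm(b)}\ \ {-\frac{q-k}4}\leq h\leq\frac{q-k}2,\qquad
\text{\rm(c)}\ \ 2h^2\leq qk.\]
\end{lem}

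\begin{proof}
Since $|U|\leq1$ and $|K|\leq1$, the formulas in~\eqref{eq:parameters} give $|w|\leq\E[L^2]=k\leq q$. We also have
\begin{equation}
\label{eq:zero}
\int K_{12}\,dx_2=0\qquad\text{and}\qquad\int U_{12}K_{12}\,dx_2=\iint U_{12}U_{13}U_{23}\,dx_2\,dx_3=0,
\end{equation}
the first by regularity and the second by exchanging $x_2$ and $x_3$. Now consider the weight
\[\rho=1+U_{12}U_{23}+U_{23}U_{31}+U_{31}U_{12}=4\,(W_{12}W_{23}W_{31}+W_{21}W_{32}W_{13}),\]
which is non-negative and symmetric in $x_1,x_2,x_3$. Taking its four terms in order, we find
\begin{align*}
\E[\rho\,L^2]&=k-w-w-w,\\
\E[\rho\,K_{12}^2]&=q+0-k+0,\\
\E[\rho\,K_{12}K_{13}]&=0+h+h+0.
\end{align*}
The first line uses the symmetry of $L$. In the second we integrate over $x_3$, using regularity and $\int U_{23}U_{31}\,dx_3=-K_{12}$. In the third, the outer terms vanish by~\eqref{eq:zero}, and exchanging $x_2$ and $x_3$ swaps the two middle terms. The first line gives $3w\leq k$, which completes~(a). The other two give~(b), because
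\begin{align*}
0&\leq\E[\rho\,(K_{12}+K_{13}+K_{23})^2]=3(q-k)+12h,\\
0&\leq\E[\rho\,(K_{12}-K_{13})^2]=2(q-k)-4h.
\end{align*}

For~(c), expand $L$ and integrate over $x_2$ to get
\[\E[U_{12}K_{13}L]=\E[U_{12}U_{24}\,U_{14}U_{34}K_{13}]=\E[U_{14}U_{43}K_{14}K_{13}]=h.\]
Exchanging $x_1$ and $x_2$ gives $\E[U_{12}K_{23}L]=-h$. By the Cauchy--Schwarz inequality and~\eqref{eq:zero},
\[4h^2=\E\big[U_{12}(K_{13}-K_{23})L\big]^2\leq\E\big[(K_{13}-K_{23})^2\big]\,\E[L^2]=2qk.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:quant}]
By Proposition~\ref{prop:expansion}, we must bound $|aq+bk+ch+dw|$ from below. For $H_4,H_5,H_6$ and $H_7$ it equals $q$ or $3q$. In the next five lines, the left side is $\pm(aq+bk+ch+dw)$ from Table~\ref{tab:coeffs}. The first inequality eliminates $h$ by Lemma~\ref{lem:ineq}(b), and the second uses Lemma~\ref{lem:ineq}(a):
\[
\begin{array}{llll}
H_8: & 5q+2k-4h+w & \geq\ 3q+4k+w & \geq\ 3q,\\[2pt]
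H_{13}: & 5q+2k+12h+w & \geq\ 2q+5k+w & \geq\ 2q,\\[2pt]
H_{14}: & 5q-2k-4h-3w & \geq\ 3q-3w & \geq\ 2q,\\[2pt]
H_{10},H_{15}: & 3q-2k+4h-w & \geq\ 2q-k-w & \geq\ 2q/3,\\[2pt]
H_{17}: & 3q+2k+4h-5w & \geq\ 2q+3k-5w & \geq\ 2q.
\end{array}
\]
For $H_{11}$, Lemma~\ref{lem:ineq}(c) and the AM--GM inequality give $12h\leq2\sqrt{18qk}\leq\frac{18}7q+7k$. Together with $w\geq-k$, this yields
\[3q+10k-12h+3w\geq3q+7k-12h\geq\tfrac37\,q.\qedhere\]
\end{proof}

\section{Conclusion}
\label{sec:concl}

By~\cite{KKKLV}, a tournament that forces quasirandomness in regular tournaments is transitive, or has the form $\Delta(TT_a,TT_b,TT_c)$, or has at most nine vertices. In the last case, unless it belongs to one of the first two families, its density among regular tournamentons is maximized by the constant one. The expansion in Section~\ref{sec:reductions} applies to tournaments of any order, as does the argument of Lemma~\ref{lem:IVT} whenever the signs of the $4$-cycles do not sum to zero. However, more graphs survive the cancellation, and Lemma~\ref{lem:ineq} says nothing about their densities.

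\begin{ques}
Can an analogue of Lemma~\ref{lem:ineq} be used to decide by hand which six-vertex tournaments force quasirandomness in regular tournaments?
\end{ques}

\end{document}
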